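\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fY}{\mathfrak{Y}}
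\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Subvarieties of Positive Normal Degree]
{Kodaira-Iitaka Dimension and Algebraicity along Subvarieties of Positive Normal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper asks how much positivity a normal bundle must have before a subvariety
controls the Kodaira-Iitaka dimension of divisors on a larger variety.
The standard results, and the algebraicity criteria for formal subschemes that go with them,
require positivity in every normal direction.
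We show that positivity of the \emph{degree} of the normal bundle is enough,
provided the larger variety is allowed to be an intermediate one.
The results hold over an algebraically closed field of any characteristic.

Section \ref{Prelim} sets up the notation.
We fix a smooth projective variety $A$ of positive dimension,
and we measure degrees against a movable curve class on $A$.
When $A$ is a curve this is the usual degree.
A vector bundle $\sN$ on $A$ has two invariants that concern us.
The first is its asymptotic maximal slope $\mu$, which over $\mathbb{C}$ is the ordinary maximal slope.
The second is
\[
\delta=\sup_{\sE\subset\sN}\tfrac12(\deg\sE+\deg\sN)\ \geq\ \deg\sN ,
\]
where $\sE$ runs over all subsheaves.
The main result, proved in section \ref{Part I}, is the following.

\begin{thm}\label{intro main}
Let $\fV$ be a smooth formal neighborhood of $A$ with normal bundle $\sN$.
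Suppose that $\deg\sN>0$, or more generally that $\delta>0$.
Then there are a closed formal subscheme $\fZ\subset\fV$ containing $A$, with
\[
\dim\fZ\ \geq\ \dim A+\delta/\mu\ >\ \dim A,
\]
and a constant $\eta>0$, such that every nonzero section $s$
of every invertible sheaf $\sL$ on $\fZ$ satisfies
\[
\eta\cdot\ord_A(s)\leq\deg\sL|_A .
\]
If $\fV$ is a formal subscheme of a projective variety, then $\fZ$ is algebraic:
its Zariski closure is a variety of the same dimension as $\fZ$.
\end{thm}

Thus a germ of submanifold along a projective curve, however transcendental,
contains a branch of an algebraic variety of dimension at least two
as soon as the curve has positive normal degree in it.
The subscheme $\fZ$ is not found by integrating the positive part of $\sN$,
which is in general impossible.
Both the threshold $\delta>0$ and the dimension bound are sharp.

Applied to the completion of a projective variety, the theorem gives these inequalities.

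\begin{thm}\label{intro kod}
Let $A$ be a smooth closed subvariety of a smooth projective variety $X$,
and suppose that $\sN_{A|X}$ has $\delta>0$.
Then there is a closed subvariety $Z$, with $A\subset Z\subset X$ and $\dim Z\geq\dim A+\delta/\mu$,
such that for every invertible sheaf $\sL$ on $Z$,
\begin{enumerate}
\item if $\sL$ is pseudoeffective, then $\deg\sL|_A\geq0$;
\item if $\deg\sL|_A\leq0$, then
\[
\kappa(Z,\sL)\leq\kappa(A,\sL|_A)\quad\text{and}\quad
\kappa_\sigma(Z,\sL)\leq\kappa_\sigma(A,\sL|_A).
\]
\end{enumerate}
\end{thm}

Section \ref{Part II} treats curves.
For these the normal degree is given by adjunction, so the hypothesis is numerical.

\begin{thm}\label{intro curve}
Let $C$ be a smooth curve of genus $g$ in a smooth projective variety $X$, with
\[
K_X\cdot C<2g-2 .
\]
Then $C$ lies in a closed subvariety $Z$ of dimension at least $1+(2g-2-K_X\cdot C)/\mu$
on which the class of $C$ is big and is nonnegative on all pseudoeffective divisors.
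If $Z$ is a surface, then a multiple of $C$ moves as a cycle in a pencil covering $Z$.

In particular, if $X$ is a threefold, then either a multiple of $C$ moves,
or the class of $C$ is big and movable on $X$.
\end{thm}

These questions go back to the Easy Addition theorem for fibrations.
T.~Peternell, M.~Schneider and A.J.~Sommese replaced the fiber in that theorem by a subvariety.

\begin{thm}[{\cite[Theorem 4.1]{PSS}}]
Let $A\subset X$ be smooth complete complex varieties,
and suppose that some symmetric power of $\sN_{A|X}$ is generically generated by global sections.
Then $\kappa(X,\sL)\leq\kappa(A,\sL|_A)+\codim_XA$ for every invertible sheaf $\sL$ on $X$.
\end{thm}

T.~Kopp \cite{Kopp}, whose paper was our starting point,
recovered this from an inequality for the sections of $\sL^{t}|_A\otimes\Sym^{j}\sN_{A|X}^*$.
When the normal bundle is ample, J.C.~Ottem \cite{Ottem} and C.-C.~Lau \cite{Lau}
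removed the codimension term for divisors that are not big on $A$,
and proved that curves with ample normal bundle are big.
Under the same hypothesis a smooth formal subscheme is algebraic,
by work of R.~Hartshorne \cite{Hart68}, F.~Bogomolov and M.~McQuillan \cite{BM},
and J.-B.~Bost \cite{Bost}.

Those arguments estimate the sheaves $\Sym^j\sN^*$ one at a time,
and they break down once $\sN$ has a negative quotient.
We will instead work with whole thickenings of $A$, keeping their module structure.
Subsection \ref{related} gives a fuller comparison.

We do not settle Hartshorne's conjecture \cite{Hart70} that some multiple of a curve
with ample normal bundle always moves (see \cite{Ottem} for its history).
Theorem \ref{intro curve} produces an actual family only when $Z$ is a surface.

\section{Preliminary Discussion of Formal Neighborhoods}\label{Prelim}

\subsection{Degrees, Slopes, and Formal Neighborhoods}\ \\
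\indent
We work over an algebraically closed field $k$, and varieties are integral.
Throughout, $A$ is a smooth projective variety of dimension $a\geq1$ with generic point $\xi$.

For an invertible sheaf $\sL$ on a projective variety $Z$,
the Kodaira-Iitaka dimension $\kappa(Z,\sL)$ is computed on the normalization of $Z$.
It is unchanged by pullback along a finite surjective morphism.
The numerical dimension $\kappa_\sigma(Z,\sL)$ is the largest integer $n$ such that
$\limsup_t h^0(Z,\sL^t\otimes\sH)/t^n>0$ for some invertible sheaf $\sH$.
It is $-\infty$ if there is no such integer.

A \emph{movable class} on $A$ is a nonzero $\alpha\in N_1(A)_{\mathbb{R}}$
that is nonnegative on effective divisors.
We fix one, taking the fundamental class if $A$ is a curve.
For a coherent sheaf $\sG$ on $A$, put $\deg\sG=c_1(\sG)\cdot\alpha$.
This is additive in exact sequences,
and it can be computed on any open set whose complement has codimension at least $2$.
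It is nonnegative on torsion sheaves.
It is also nonnegative on globally generated sheaves,
since these contain a free subsheaf with torsion quotient.

\begin{defn}\label{def delta}
For a vector bundle $\sN$ on $A$ of rank $r\geq1$, let
\[
\delta=\sup_{\sE}\tfrac12(\deg\sE+\deg\sN),
\qquad
\mu=\sup_{j,\sQ}\frac{-\deg\sQ}{j\rk\sQ}.
\]
Here $\sE$ runs over the coherent subsheaves of $\sN$, $j$ over the positive integers,
and $\sQ$ over the coherent quotients of $\Sym^j\sN^*$ of positive rank.
\end{defn}

If $\sN^*\otimes\sH$ is globally generated for an invertible sheaf $\sH$, then $\mu\leq\deg\sH$.
So $\mu$ is finite.
Taking for $\sQ$ the image of $\sN^*\to\sE^*$ shows that $\deg\sE\leq\mu\rk\sE$.
Hence $\delta$ is finite, and $\delta>0$ implies $\mu>0$.

\begin{note}
Over $\mathbb{C}$, the maximal slope is additive under tensor products \cite{GKP},
so $\mu$ is the maximal slope of a subsheaf of $\sN$.
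We will not need this.
If $\sN_+$ is the part of the Harder-Narasimhan filtration with positive slopes,
then $\delta=\deg\sN_++\frac12\deg(\sN/\sN_+)$.
\end{note}

\begin{defn}[Smooth Formal Neighborhood]
A \emph{smooth formal neighborhood} of $A$ of codimension $r\geq1$
is a formal $k$-scheme $\fV$ with reduced scheme $A$ that is covered by charts
$\Spf\sO_A(U)[[x_1,\ldots,x_r]]$, with $U\subset A$ open and affine.
We write $\sI$ for the ideal of $A$.
The \emph{normal bundle} is $\sN=(\sI/\sI^2)^*$.
\end{defn}

The completion of a smooth variety along $A$ is an example.
We use the standard facts on noetherian formal schemes from \cite[I, \S10]{EGA}.
On a chart, coherent sheaves correspond to finite modules,
and restriction to a smaller chart is flat.
Coherent ideals satisfy the ascending chain condition.
The stalk $R=\sO_{\fV,\xi}$ is a regular local ring of dimension $r$,
with maximal ideal $\fm=\sI_\xi$.

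For a coherent ideal $\sJ\subset\sI$, put $z(\sJ)=\dim R/\sJ_\xi$.
If $\sJ\not\subset\sI$, then $\sJ_\xi=R$, and we put $z(\sJ)=0$.

\begin{defn}
Let $\fY\subset\fV$ be the closed formal subscheme defined by a coherent ideal $\sJ\subset\sI$.
\begin{enumerate}
\item The \emph{dimension} of $\fY$ is $a+z(\sJ)$.
\item We call $\fY$ \emph{prime} if the product of two nonzero coherent ideals of $\sO_\fY$ is nonzero.
\item For a section $s$ of an invertible sheaf $\sL$ on $\fY$,
let $\ord_A(s)$ be the supremum of the integers $e$ with $s_\xi\in\fm^e\sL_\xi$.
We write $\deg\sL$ for $\deg\sL|_A$.
\end{enumerate}
\end{defn}

A nonzero section $s$ on a prime $\fY$ has zero annihilator.
So it is a nonzerodivisor in every stalk.

Call a coherent sheaf $\sM$ on $\fV$ \emph{finite} if it is killed by a power of $\sI$.
For such a sheaf, let $\ell(\sM)$ be the length of $\sM_\xi$, and let
\[
\deg\sM=\sum_{j\geq0}\deg(\sI^j\sM/\sI^{j+1}\sM).
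\]
Any two finite filtrations have isomorphic refinements.
So any filtration whose quotients are $\sO_A$-modules gives the same sum,
and $\deg$ is additive in exact sequences of finite sheaves.
If $\ell(\sM)=0$, then $\deg\sM\geq0$.
If $\sM$ is an $\sO_\fY$-module and $\sL$ is invertible on $\fY$, then
\begin{equation}\label{twist}
\deg(\sM\otimes\sL)=\deg\sM+\ell(\sM)\deg\sL .
\end{equation}

\subsection{Modules of Finite Length}\ \\
\indent
There are two natural ways to measure how far a module extends away from the closed point.
One uses images of powers of an ideal, and the other uses their kernels.

\begin{defn}
For an $R$-module $M$ of finite length $\ell(M)$ and an ideal $\fa\subset\fm$, let
\[
o_\fa(M)=\sum_{j\geq1}\ell(\fa^jM),
\qquad
\sigma(M)=\sum_{j\geq1}\ell\bigl(M/(0:_M\fm^j)\bigr).
\]
For a finite sheaf, these symbols refer to its stalk at $\xi$.
\end{defn}

Estimates of degrees will produce the numbers $o_\fa$.
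The next lemma bounds all of them by $\sigma$, which behaves well in filtrations.

\begin{lem}\label{length}
Let $M$ be an $R$-module of finite length.
\begin{enumerate}
\item If $M'\subset M$, then $\sigma(M')+\sigma(M/M')\leq\sigma(M)$.
\item If $f\in\fm^e$ with $e\geq1$, then $o_{(f)}(M)\leq\sigma(M)/e$.
\item If $\fa\subset\fm$ is generated by $z$ elements, then $o_\fa(M)\leq z\,\sigma(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $M\mapsto(0:_M\fm^j)$ is left exact.
So the length of $(0:_M\fm^j)$ is at most the sum of the corresponding lengths for $M'$ and $M/M'$.
Subtract from $\ell(M)$ and sum over $j$.

(2) Put $\lambda_i=\ell(M/(0:_M\fm^i))$. This sequence is nonincreasing.
Since $f^j$ kills $(0:_M\fm^{ej})$, we have
\[
e\,\ell(f^jM)\leq e\lambda_{ej}\leq\lambda_{e(j-1)+1}+\cdots+\lambda_{ej}.
\]
Now sum over $j\geq1$.

(3) Let $\fa=(x_1,\ldots,x_z)$.
The module $M$ is a module over an artinian local $k$-algebra.
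By Cohen's theorem this algebra has a coefficient field $K$, and lengths are dimensions over $K$.
For each $j\geq0$, choose elements of the form $x^um$, with $|u|=j$ and $m\in M$,
whose classes are a $K$-basis of $\fa^jM/\fa^{j+1}M$.
Together they form a basis $\{x^{u(b)}m_b\}_b$ of $M$, and $o_\fa(M)=\sum_b|u(b)|$.
The basis elements with $u_i(b)\geq j$ lie in $x_i^jM$. Therefore, by (2),
\[
\sum_bu_i(b)\leq o_{(x_i)}(M)\leq\sigma(M).
\]
Now sum over $i$.
\end{proof}

\section{Subvarieties of Positive Normal Degree}\label{Part I}

In this section $\fV$ is a smooth formal neighborhood of $A$ of codimension $r$,
and its normal bundle has $\delta>0$. In particular $\mu>0$.

\subsection{The Growth Rate of an Ideal}\ \\
\indent
We attach to each closed formal subscheme a number that records
how negative the finite sheaves on it can be.
A formal coherent sheaf need not be a quotient of a sum of invertible sheaves,
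so the definition has to range over all coherent sheaves.

\begin{defn}[Growth Rate]
Let $b\geq0$. A coherent sheaf $\sF$ on $\fV$ is \emph{$b$-bounded}
if there is a constant $c$ such that
\[
-\deg\sM\leq b\,\sigma(\sM)+c\,\ell(\sM)
\]
for every finite quotient $\sM$ of $\sF$.
For a coherent ideal $\sJ\subset\sO_\fV$, the \emph{growth rate} $\beta(\sJ)$
is the infimum of the numbers $b\geq0$ such that every coherent sheaf killed by $\sJ$ is $b$-bounded.
\end{defn}

We need four properties of $\beta$. The first is an upper bound, which also shows that it is finite.

\begin{prop}\label{upper}
For every coherent ideal $\sJ$, we have $\beta(\sJ)\leq z(\sJ)\mu$.
\end{prop}

\begin{proof}
Let $\sF$ be killed by $\sJ$, and let $\sM$ be a finite quotient of $\sF$.
If $\sJ\not\subset\sI$, then $\ell(\sM)=0$ and $\deg\sM\geq0$.
So assume $\sJ\subset\sI$, and put $z=z(\sJ)$.

Choose an invertible sheaf $\sH$ on $A$ such that $(\sF/\sI\sF)\otimes\sH$ is globally generated.
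Then $(\sI^j\sM/\sI^{j+1}\sM)\otimes\sH$ is a quotient of a direct sum of copies of $\Sym^j\sN^*$.
Hence it is an iterated extension of quotients of $\Sym^j\sN^*$.
By the definition of $\mu$,
\[
-\deg(\sI^j\sM/\sI^{j+1}\sM)\leq(j\mu+\deg\sH)\rk(\sI^j\sM/\sI^{j+1}\sM).
\]
Summing over $j$ gives $-\deg\sM\leq\mu\,o_\fm(\sM)+\ell(\sM)\deg\sH$.

The ring $R/\sJ_\xi$ has dimension $z$ and infinite residue field.
So its maximal ideal has a reduction generated by $z$ elements \cite[Theorem 14.14]{Mat}.
Thus there are an ideal $\fa\subset\fm$ with $z$ generators and an integer $n$
such that $\fm^{n+j}\subset\fa^j+\sJ_\xi$ for all $j\geq1$.
By lemma \ref{length}(3),
\[
o_\fm(\sM)\leq n\,\ell(\sM)+o_\fa(\sM)\leq n\,\ell(\sM)+z\,\sigma(\sM).
\]
Neither $\sH$ nor $n$ depends on $\sM$. Hence $\sF$ is $z\mu$-bounded.
\end{proof}

The second property is a lower bound for the zero ideal. It is the only place where $\delta$ enters.

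\begin{prop}\label{lower}
We have $\beta(0)\geq\delta$.
\end{prop}

\begin{proof}
Suppose $\sO_\fV$ is $b$-bounded, and let $\sE\subset\sN$ be a subsheaf.
We must show that
\[
b\geq\deg\sE+\tfrac12\deg(\sN/\sE).
\]
Saturating $\sE$ does not lower its degree, so assume that $\sN/\sE$ is torsion-free.
It is then locally free on an open set $U\subset A$ whose complement has codimension at least $2$.
Put $p=\rk\sE$ and $q=r-p$.

Let $\sK\subset\sI$ be the preimage of $(\sN/\sE)^*\subset\sI/\sI^2$, and define
\[
\sW_n=\sum_{i+2j\geq n}\sI^i\sK^j,\qquad \sM_n=\sO_\fV/\sW_n .
\]
Near any point of $U$ we can choose a chart with coordinates $x_1,\ldots,x_p,y_1,\ldots,y_q$
such that $\sK=(y_1,\ldots,y_q)+\sI^2$.
There $\sW_n$ is generated by the monomials $x^uy^v$ with $|u|+2|v|\geq n$.
So, over $U$, the sheaf $\sI^h\sM_n/\sI^{h+1}\sM_n$ has a filtration with quotients
\[
\Sym^i\sE^*\otimes\Sym^j(\sN/\sE)^*,\qquad i+j=h,\quad i+2j<n .
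\]

Let $\Sigma_n$ be the set of $(u,v)\in\mathbb{Z}_{\geq0}^p\times\mathbb{Z}_{\geq0}^q$
with $|u|+2|v|<n$.
Then $\ell(\sM_n)=\#\Sigma_n\sim n^r/(2^qr!)$, and
\[
-\deg\sM_n=\sum_{(u,v)\in\Sigma_n}\left(\frac{|u|}{p}\deg\sE+\frac{|v|}{q}\deg(\sN/\sE)\right),
\]
where a term is omitted if its denominator is zero.
The simplex $|u|+2|v|\leq n$ has barycenter with coordinates $u_i=n/(r+1)$ and $v_j=n/(2r+2)$.
Therefore, as $n\to\infty$,
\[
-\deg\sM_n=\frac{n\,\ell(\sM_n)}{r+1}\left(\deg\sE+\tfrac12\deg(\sN/\sE)+o(1)\right).
\]

On the other hand, $\sI^j\sW_{n-j}\subset\sW_n$.
So the $j$-th term in the definition of $\sigma(\sM_n)$ is at most $\ell(\sM_{n-j})$,
and it vanishes for $j\geq n$. Hence
\[
\sigma(\sM_n)\leq\sum_{i<n}\ell(\sM_i)=\frac{n\,\ell(\sM_n)}{r+1}\,(1+o(1)).
\]
Insert both estimates in $-\deg\sM_n\leq b\,\sigma(\sM_n)+c\,\ell(\sM_n)$ and let $n\to\infty$.
\end{proof}

The third property lets us pass to a component.

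\begin{prop}\label{product}
If $\sJ_1\sJ_2\subset\sJ$, then $\beta(\sJ)\leq\max\{\beta(\sJ_1),\beta(\sJ_2)\}$.
\end{prop}

\begin{proof}
Let $b$ exceed the maximum.
Let $\sF$ be killed by $\sJ$, and let $\sM$ be a finite quotient of $\sF$.
Then $\sJ_1\sM$ is a quotient of $\sJ_1\sF$, which is killed by $\sJ_2$.
Likewise $\sM/\sJ_1\sM$ is a quotient of $\sF/\sJ_1\sF$, which is killed by $\sJ_1$.
Both $\sJ_1\sF$ and $\sF/\sJ_1\sF$ are $b$-bounded.
Adding the two inequalities and using lemma \ref{length}(1) shows that $\sF$ is $b$-bounded.
\end{proof}

The fourth says that little is lost in cutting by a section
whose order is large compared with its degree.

\begin{prop}\label{cut}
Let $\fY$ be defined by $\sJ\subset\sI$.
Let $s$ be a section of an invertible sheaf $\sL$ on $\fY$ with $\ord_A(s)\geq e\geq1$,
and let $\sJ'\supset\sJ$ be the ideal of its zero scheme. Then
\[
\beta(\sJ)\leq\beta(\sJ')+\frac{\max\{\deg\sL,0\}}{e}.
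\]
\end{prop}

\begin{proof}
Let $b>\beta(\sJ')$.
Let $\sF$ be killed by $\sJ$, and let $\sM$ be a finite quotient of $\sF$.
Since $s$ vanishes on $A$, we have $\sJ'\subset\sI$.
So the filtration of $\sM$ by the subsheaves $(\sJ')^i\sM$ is finite.
Multiplication by $s^i$ makes
\[
\sQ_i=\bigl((\sJ')^i\sM/(\sJ')^{i+1}\sM\bigr)\otimes\sL^i
\]
a quotient of $\sF/\sJ'\sF$, and this last sheaf is $b$-bounded.
Hence $-\deg\sQ_i\leq b\,\sigma(\sQ_i)+c\,\ell(\sQ_i)$, with $c$ independent of $i$ and of $\sM$.

Let $f\in\fm^e$ lift a local equation for $s$ at $\xi$.
Then $\sum_i i\,\ell(\sQ_i)=o_{(f)}(\sM)$.
Using \eqref{twist}, and then parts (1) and (2) of lemma \ref{length}, we obtain
\begin{align*}
-\deg\sM&=-\sum_i\deg\sQ_i+o_{(f)}(\sM)\deg\sL\\
&\leq\left(b+\frac{\max\{\deg\sL,0\}}{e}\right)\sigma(\sM)+c\,\ell(\sM).\qedhere
\end{align*}
\end{proof}

\subsection{Inequality for Orders of Vanishing}\ \\
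\indent
We can now prove the first part of theorem \ref{intro main}, with an explicit constant.

\begin{thm}\label{main}
Let $0<\eta<\delta/r$.
There is a prime closed formal subscheme $\fZ\subset\fV$ containing $A$,
of dimension $a+z$ with $z\geq1$, such that
\begin{equation}\label{dimension}
z\mu+(r-z)\eta\geq\delta,
\end{equation}
and such that every nonzero section $s$ of every invertible sheaf $\sL$ on $\fZ$ satisfies
\begin{equation}\label{order}
\eta\cdot\ord_A(s)\leq\deg\sL .
\end{equation}
If $\eta$ is small enough, then $z\geq\delta/\mu$.
\end{thm}

\begin{proof}
Consider the coherent ideals $\sJ$ that satisfy
\begin{equation}\label{good}
\beta(\sJ)\geq\delta-\eta\,(r-z(\sJ)).
\end{equation}
The zero ideal is one of them, by proposition \ref{lower}.
Choose a maximal one, call it $\sJ$, and put $z=z(\sJ)$.
Let $\fZ$ be the formal subscheme it defines.

The right side of \eqref{good} is positive.
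So proposition \ref{upper} gives $z\geq1$, and in particular $\sJ\subset\sI$.
The same proposition gives \eqref{dimension}.
Thus $z\geq(\delta-r\eta)/\mu$.
Since $z$ is an integer, this forces $z\geq\delta/\mu$ for small $\eta$.

Any strictly larger ideal $\sJ'$ violates \eqref{good}. Hence
\begin{equation}\label{drop}
\beta(\sJ')<\beta(\sJ)-\eta\,(z-z(\sJ'))\leq\beta(\sJ).
\end{equation}
By proposition \ref{product}, the product of two such ideals is never contained in $\sJ$.
So $\fZ$ is prime.

Now let $s$ be a nonzero section of $\sL$.
Its germ at $\xi$ is a nonzerodivisor, so $e=\ord_A(s)$ is finite by Krull's intersection theorem.
If $e=0$, then $s|_A\neq0$, and so $\deg\sL\geq0$.
Suppose $e\geq1$, and let $\sJ'$ be the ideal of the zero scheme of $s$.
Then $z(\sJ')=z-1$. Proposition \ref{cut} and \eqref{drop} give
\[
\frac{\max\{\deg\sL,0\}}{e}\geq\beta(\sJ)-\beta(\sJ')>\eta .
\]
This proves \eqref{order}.
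\end{proof}

\subsection{Algebraicity}\ \\
\indent
Fix $\eta$, $\fZ$, $\sJ$ and $z$ as in theorem \ref{main} and its proof. Let
\[
\sG_j=\sI^j\sO_\fZ/\sI^{j+1}\sO_\fZ ,
\]
which is a quotient of $\Sym^j\sN^*$.
By \eqref{order}, the sheaf $\sI^j\sL$ has no nonzero sections once $j\eta>\deg\sL$.
Filtering by powers of $\sI$ therefore gives the following.

\begin{cor}\label{sum}
For every invertible sheaf $\sL$ on $\fZ$,
\[
h^0(\fZ,\sL)\leq\sum_{0\leq j\leq\deg\sL/\eta}h^0(A,\sL|_A\otimes\sG_j)<\infty .
\]
\end{cor}

To estimate the terms, we must check that $\fZ$ is no larger at special points of $A$ than at $\xi$.

\begin{lem}\label{growth}
Let $\sH$ be a very ample invertible sheaf on $A$.
There is a constant $c$ such that, for all $n,j\geq0$,
\[
h^0(A,\sH^n\otimes\sG_j)\leq c\,(n+j+1)^{a+z-1}.
\]
\end{lem}

\begin{proof}
Let $\Spf B$ be a chart of $\fV$, and let $J\subset B$ correspond to $\sJ$.
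The ring $B$ is regular of dimension $a+r$.
We claim that every minimal prime $\fp$ of $J$ has height at least $r-z$.

Suppose that $\fp$ has height $h<r-z$.
Let $\sJ_1\supset\sJ$ be the annihilator of the coherent sheaf
$\mathcal{E}xt^h_{\sO_\fV}(\sO_\fZ,\sO_\fV)$.
This sheaf has zero stalk at $\xi$, because $\sJ_\xi$ has grade $r-z$ in $R$.
So $\sJ_1\neq\sJ$.
On the other hand, $\operatorname{Ext}^h_B(B/J,B)_\fp\neq0$, so $\sJ_1$ lies in $\fp$ on the chart.
Since $\fp$ is an associated prime of $B/J$, the coherent ideal $\sJ_2=(\sJ:\sJ_1)$
is strictly larger than $\sJ$.
But $\sJ_1\sJ_2\subset\sJ$, and $\fZ$ is prime. This contradiction proves the claim.

It follows that $\dim B/J\leq a+z$.
Passing to an associated graded ring does not increase dimension \cite[Theorem 15.7]{Mat}.
Hence the projective scheme $P=\Proj_A\bigoplus_j\sG_j$ has dimension at most $a+z-1$.
Let $\pi:P\to A$ be the projection.
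For all $j$ beyond some $j_0$, we have $\sG_j=\pi_*\sO_P(j)$.
Choose an ample invertible sheaf $\sB$ on $P$ that contains both $\pi^*\sH$ and $\sO_P(1)$ as subsheaves.
For $j\geq j_0$,
\[
h^0(A,\sH^n\otimes\sG_j)\leq h^0(P,\sB^{n+j})=O\bigl((n+j+1)^{a+z-1}\bigr).
\]
For each of the finitely many other $j$, the left side is $O((n+1)^a)$.
This suffices, since $z\geq1$.
\end{proof}

The next statement completes the proof of theorem \ref{intro main}.
The count in its proof is the one used in \cite{Hart68,BM,Bost}.

\begin{thm}\label{algebraic}
Suppose that $A$ is a closed subvariety of a projective variety $X$,
and that $\fV$ is a closed formal subscheme of the completion of $X$ along $A$.
Then there is a closed subvariety $Z\subset X$ of dimension $a+z$
whose completion along $A$ contains $\fZ$.
For every invertible sheaf $\sL$ on $Z$, the map $H^0(Z,\sL)\to H^0(\fZ,\sL|_\fZ)$ is injective.
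\end{thm}

\begin{proof}
Embed $X$ in $\PP^n$, and let $\fp$ be the kernel of
\[
k[X_0,\ldots,X_n]\longrightarrow\bigoplus_{t\geq0}H^0(\fZ,\sO_\fZ(t)).
\]
Since $\fZ$ is prime, the target is a domain.
So $\fp$ defines a closed subvariety $Z\subset X$, whose completion contains $\fZ$.
By corollary \ref{sum} and lemma \ref{growth}, we have $h^0(\fZ,\sO_\fZ(t))=O(t^{a+z})$.
Hence $\dim Z\leq a+z$.
The completed local ring $\widehat{\sO}_{Z,\xi}$ surjects onto $\widehat{\sO}_{\fZ,\xi}$,
which has dimension $z$. Hence $\dim Z=a+z$.

Let $s$ be a nonzero section of $\sL$.
For large $t$ there is a nonzero section $s'$ of $\sL^{-1}(t)$,
and $ss'$ is the restriction of a form that does not lie in $\fp$.
So $s|_\fZ\neq0$.
\end{proof}

The order of vanishing along $A$ can only increase on restriction from $Z$ to $\fZ$.
So \eqref{order} also holds for nonzero sections of invertible sheaves on $Z$,
with the order computed in $\sO_{Z,\xi}$.

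\subsection{Application to Kodaira-Iitaka Dimension}\ \\
\indent
Let $X$ be a smooth projective variety containing $A$, and let $\fV$ be its completion along $A$.
Choose $\eta$ so small that $z\geq\delta/\mu$, and let $Z$ be as in theorem \ref{algebraic}.

\begin{proof}[Proof of theorem \ref{intro kod}]
By \eqref{order}, effective Cartier divisors on $Z$ have nonnegative degree on $A$.
Part (1) follows by passing to limits.
For part (2), suppose that $\deg\sL\leq0$.

Let $\pi:Z'\to Z$ be the normalization.
Let $A_1,\ldots,A_m$ be the irreducible components of $\pi^{-1}(A)$ that dominate $A$.
Choose a nonzero section $w$ of an ample invertible sheaf $\sH$ on $Z$ that lies in the conductor ideal.
Suppose that $s\in H^0(Z',\pi^*\sL^t)$ vanishes on every $A_i$, where $t>0$.
At $\xi$, a local representative of $s$ then lies in the Jacobson radical of $(\pi_*\sO_{Z'})_\xi$.
So some power $s^{n_0}$ lies in the ideal generated by the maximal ideal of $\sO_{Z,\xi}$.
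Consequently,
\[
w\,s^{n_0n}\in H^0(Z,\sL^{tn_0n}\otimes\sH)
\]
has order at least $n$ along $A$.
This invertible sheaf has degree at most $\deg\sH$.
For large $n$, inequality \eqref{order} forces $s=0$.
Therefore
\[
h^0(Z',\pi^*\sL^t)\leq\sum_ih^0(A_i,\pi^*\sL^t|_{A_i}).
\]
Each $A_i\to A$ is finite and surjective, so $\kappa(Z,\sL)\leq\kappa(A,\sL|_A)$.

Now let $\sH$ be any invertible sheaf on $Z$, and fix a positive integer $n>\deg\sH/\eta$.
Let $\sI^{(j)}$ denote the symbolic powers of the ideal of $A$ in $Z$.
By \eqref{order}, the sheaf $\sI^{(n)}\otimes\sL^t\otimes\sH$ has no nonzero section for any $t\geq0$.
The sheaves $\sI^{(j)}/\sI^{(j+1)}$ with $j<n$ are torsion-free on $A$.
So they embed in direct sums of copies of a single invertible sheaf $\sH'$.
Thus there is a constant $c$ such that
\[
h^0(Z,\sL^t\otimes\sH)\leq c\,h^0(A,\sL^t|_A\otimes\sH')\quad\text{for all }t\geq0 .
\]
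This is the inequality for $\kappa_\sigma$.
\end{proof}

The following consequence does not mention the class $\alpha$.

\begin{cor}
Let $A\subset X$ be smooth projective varieties with $\dim A\geq1$ and $\det\sN_{A|X}$ big.
Let $\sL$ be an invertible sheaf on $X$ whose restriction to $A$ is not big.
Then there is a closed subvariety $Z\supsetneq A$ with
$\kappa(Z,\sL|_Z)\leq\kappa(A,\sL|_A)$ and $\kappa_\sigma(Z,\sL|_Z)\leq\kappa_\sigma(A,\sL|_A)$.
\end{cor}

\begin{proof}
The big cone of $A$ is open and convex, and it does not contain $\sL|_A$.
So there is a movable class $\alpha$ with $\sL|_A\cdot\alpha\leq0$.
For this class $\delta\geq\deg\sN_{A|X}>0$, and theorem \ref{intro kod} applies.
\end{proof}

\begin{cor}\label{fibers}
In the situation of theorem \ref{intro kod}, let $\varphi:X\to\PP^n$ be a morphism
such that $\sL=\varphi^*\sO(1)$ has degree zero on $A$. Then
\[
\dim\varphi^{-1}(\varphi(A))\geq\dim A+\delta/\mu .
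\]
If all nonempty fibers of $\varphi$ have the same dimension, then
\[
\kappa(X,\sL)\leq\kappa(A,\sL|_A)+\codim_XA-\delta/\mu .
\]
\end{cor}

\begin{proof}
By \eqref{order}, a form that vanishes on $\varphi(A)$ vanishes on $\varphi(Z)$.
So $\varphi(Z)=\varphi(A)$, which gives the first inequality.
In the second case the fibers have dimension $\dim X-\kappa(X,\sL)$.
Hence $\dim Z\leq\kappa(A,\sL|_A)+\dim X-\kappa(X,\sL)$.
\end{proof}

\subsection{Connections with Related Results}\label{related}\ \\
\indent
Corollary \ref{sum} should be compared with \cite[Theorem 2.1]{PSS}.
For complex varieties, that theorem gives a constant $c$, depending on $\sL$, such that
\[
h^0(X,\sL^t)\leq\sum_{j=0}^{ct}h^0(A,\sL^t|_A\otimes\Sym^j\sN_{A|X}^*).
\]
Kopp \cite{Kopp} showed that, up to a constant factor, $c$ can be taken arbitrarily small
when $A$ is not in the stable base locus of $\sL$.
On $Z$, the range of summation is a fixed multiple of $\deg\sL|_A$, for all $\sL$ at once.
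Such a bound holds on $X$ itself when the normal bundle is ample,
and it is the source of the results in \cite{Hart68,Ottem}.

It matters that theorem \ref{main} covers all \emph{formal} invertible sheaves.
For algebraic ones on a variety of Picard number one,
an inequality like \eqref{order} holds along any subvariety for some $\eta$.
The formal statement is what we will use to make curves move.

Ampleness has been weakened before,
for instance to positivity of the minimal slope for a movable class by F.~Campana and M.~P\u{a}un \cite{CP},
and to partial ampleness by M.~Halic \cite{Halic}.
On a complex curve both conditions reduce to ampleness.
A condition on the degree alone does appear in the theorem of Y.~Miyaoka and S.~Mori \cite{MM},
and in the recent construction of rational curves by jets in \cite{DGGSWX}.
In our language these concern the graph of a map $C\to Y$ inside $C\times Y$,
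whose normal degree is $-K_Y\cdot C$.
They reach the stronger conclusion that there are rational curves,
but they use the retraction onto $C$.
A general neighborhood has no retraction, and need not contain any rational curve.

Two ideas in our proof are borrowed.
The weights $1$ and $2$ in proposition \ref{lower}, and hence the number $\delta$,
come from the inequalities of N.~Nakayama \cite{Nak} and T.~Ando \cite{Ando}
for normal bundles of exceptional curves.
Those results show that a curve with $\delta>0$ cannot be contracted.
The strategy of cutting down by sections of high order and low degree
follows U.~Angehrn and Y.-T.~Siu \cite{AS}.
Here propositions \ref{upper} and \ref{cut} do the work that Kawamata's subadjunction \cite{Kaw}
does in characteristic $0$.
They need no vanishing theorem and no resolution of singularities.

\section{Curves of Positive Normal Degree}\label{Part II}

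In this section $A=C$ is a smooth curve of genus $g$ in a smooth projective variety $X$,
and $\sN_{C|X}$ has $\delta>0$.
By adjunction $\deg\sN_{C|X}=2g-2-K_X\cdot C$,
so this includes the situation of theorem \ref{intro curve}.
We keep $\fZ$ and $Z$ from the proof of theorem \ref{intro kod}, so that $\dim Z=z+1$.

\subsection{Inequality for Volumes}

\begin{prop}\label{big}
There is a constant $c$ such that every nef class $L\in N^1(Z)_{\mathbb{R}}$ satisfies
\[
L^{z+1}\leq c\,(L\cdot C)^{z+1}.
\]
Consequently $C$ is big on $Z$: its class lies in the interior of the cone of curves.
\end{prop}

\begin{proof}
Let $\sL$ be an ample invertible sheaf on $Z$, and put $d=\deg\sL|_C$.
Fix a very ample sheaf $\sH$ on $C$.
By Riemann-Roch, $\sL^t|_C$ embeds in $\sH^{td+g}$.
Each $\sG_j$ is the direct sum of a torsion sheaf and a vector bundle, so
\[
h^0(C,\sL^t|_C\otimes\sG_j)\leq h^0(C,\sH^{td+g}\otimes\sG_j).
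\]
Corollary \ref{sum}, lemma \ref{growth} and theorem \ref{algebraic}
now give $h^0(Z,\sL^t)\leq c'(td)^{z+1}$, with $c'$ independent of $\sL$ and of $t\geq1$.
This proves the inequality for $\sL$.
It extends to all nef classes by homogeneity and continuity.

Suppose that $L$ is nef and $L\cdot C=0$, and let $H$ be ample on $Z$.
For all $t>0$,
\[
t\,L\cdot H^z\leq(tL+H)^{z+1}\leq c\,(H\cdot C)^{z+1}.
\]
So $L\cdot H^z=0$.
Every curve on $Z$ is a component of a proper intersection of $z$ members of some $|mH|$.
As $L$ is nef, it follows that $L\equiv0$.
Thus $C$ is positive on every nonzero nef class, which means that it is big.
\end{proof}

\subsection{Curves Moving as Cycles}

\begin{prop}\label{moves}
If $Z$ is a surface, then a positive multiple of $C$
belongs to a family of effective cycles, parametrized by $\PP^1$, that covers $Z$.
\end{prop}

\begin{proof}
Let $\pi:S\to Z$ be a projective resolution of singularities.
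After blowing up points, we may assume that $\pi^{-1}(C)$ is a union of curves $D_1,\ldots,D_m$.
We claim that the matrix $(D_i\cdot D_j)$ is not negative semidefinite.

Suppose that it is.
Then there is an effective divisor $W$, with support $\pi^{-1}(C)$,
such that $W\cdot D_i\leq0$ for all $i$.
Indeed, on each connected component, the Perron-Frobenius theorem shows that
the largest eigenvalue is simple and has a positive eigenvector.
If that eigenvalue is zero, the eigenvector can be taken rational.
If it is negative, a rational approximation will do.

By Fujita's vanishing theorem and Castelnuovo-Mumford regularity on the curve $W$,
there is an ample invertible sheaf $\sB$ on $S$ with the following property.
For every nef invertible sheaf $\sP$ on $W$,
the sheaf $\sB|_W\otimes\sP$ is globally generated and has no $H^1$.
This applies to $\sP=\sO_W(-nW)$ for all $n\geq0$.
So $\sB(-nW)|_W$ has a section that is nonzero on every $D_i$,
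and this section lifts successively to every thickening $jW$.
Let $\widehat S$ be the completion of $S$ along $W$.
We obtain sections
\[
s_n\in H^0(\widehat S,\sB),\qquad n\geq0,
\]
such that the order of $s_n$ along each $D_i$ is exactly the multiplicity of $D_i$ in $nW$.
Every nontrivial linear combination $s$ of the $s_n$ therefore has finite order along every $D_i$.

The sheaf $\pi_*\sB$ is torsion-free of rank one.
Choose an injection $\iota:\pi_*\sB\to\sH$ into an invertible sheaf on $Z$.
Direct image commutes with completion \cite[III, 4.1.5]{EGA}.
So $\iota(s)$ is a section of $\sH$ on the completion of $Z$ along $C$.

Let $\Lambda=\widehat{\sO}_{Z,\xi}$, which has dimension one.
The completed stalk of $\pi_*\sB$ at $\xi$ is free of rank one over $\prod\widehat{\sO}_{S,D_i}$,
where the product runs over the $D_i$ that dominate $C$.
This product of discrete valuation rings contains $\Lambda$, and $s$ is nonzero in each factor.
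So no nonzero element of $\Lambda$ kills $s$.
Since $\iota$ stays injective after completion, $\iota(s)$ is a nonzerodivisor in $\Lambda$.
It is therefore nonzero in the one-dimensional quotient $\widehat{\sO}_{\fZ,\xi}$ of $\Lambda$.
Thus the sections $\iota(s_n)$ are linearly independent in $H^0(\fZ,\sH|_\fZ)$.
This contradicts corollary \ref{sum} and proves the claim.

Hence there are integers $n_i$ with $(\sum n_iD_i)^2>0$.
The effective divisor $F=\sum|n_i|D_i$ then has $F^2>0$ as well.
By Riemann-Roch, some multiple of $F$ moves in a pencil on $S$.
Pushing forward gives a family of effective cycles that covers $Z$.
Its members all have the same positive degree, and one of them is supported on $C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{intro curve}]
We have $\delta\geq2g-2-K_X\cdot C>0$.
Theorem \ref{intro kod} gives the dimension bound and the nonnegativity on pseudoeffective divisors.
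Propositions \ref{big} and \ref{moves} give the other assertions about $Z$.
On a threefold, $Z$ is either a surface or all of $X$.
\end{proof}

We end with three examples that mark the limits of theorem \ref{intro main}.

\begin{exam}
The bound $\delta/\mu$ is attained.
Let $\sP$ be an invertible sheaf of degree $d>0$ on a curve $A$.
Let $Y$ be the projective completion of the vector bundle $\sP^{\oplus z}$.
Embed $A$ in $X=Y\times\PP^{r-z}$ as the zero section times a point.
Then $\sN_{A|X}=\sP^{\oplus z}\oplus\sO_A^{\oplus(r-z)}$, so $\delta=zd$ and $\mu=d$.
The projection to $\PP^{r-z}$ contracts $A$, and its fibers have dimension $1+z$.
So equality holds in corollary \ref{fibers}.
\end{exam}

\begin{exam}\label{threshold}
The threshold $\delta>0$ cannot be lowered, even when $\sN$ has an ample subbundle.
Curves of this kind go back to H.~Laufer \cite{Laufer} and Ando \cite{Ando}.

Let $A=\PP^1$, with homogeneous coordinates $u,v$.
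Let $\sN=\sO(p)\oplus\sO(-q)$ with $p,q>0$, so that $\delta=p-q/2$.
Choose integers $i,j<2p$ with $i+j=2p-q$, and put $\sE=\sO(i)\oplus\sO(j)$.
The forms $u^{2p-i}$ and $v^{2p-j}$ define a surjection $\rho:\sE\to\sO(2p)$ with kernel $\sO(-q)$.
In the total space of $\sO(p)\oplus\sE$, consider
\[
V=\{(x,e):\rho(e)=x^2\}.
\]
This is a smooth threefold, and the zero section $A\subset V$ has normal bundle $\sN$.

Suppose that $\delta\leq0$. Take $i=0$ and $j=2p-q$.
Then $\sE^*$ is globally generated.
Its sections are regular functions on $V$ whose common zero set is $A$.
By \eqref{order}, they would all vanish on $\fZ$.
So no $\fZ$ of dimension greater than one exists.
For these bundles, therefore, the conclusion of theorem \ref{intro main}
holds in every neighborhood exactly when $\delta>0$.
\end{exam}

\begin{exam}
The positive part of $\sN$ need not be tangent to any smooth formal surface.
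In example \ref{threshold}, take $q\leq2p-2$, $i=1$ and $j=2p-q-1$. Then $\delta>0$.
The only line subbundle of $\sN$ of positive degree is $\sO(p)$.
A smooth formal surface tangent to it would be a graph $e=\sum_{n\geq1}e_nx^n$,
with $e_n\in\operatorname{Hom}(\sO(np),\sE)$.
The equation of $V$ would then make $e_2$ a splitting of $\rho$.
But $\operatorname{Hom}(\sO(2p),\sE)=0$.

So $A$ has ample normal bundle in no larger smooth formal subscheme of $V$,
while theorem \ref{intro main} still applies.
When $p<q\leq2p-2$, it applies even though $\deg\sN$ is negative.
\end{exam}

\end{document}
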